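\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title[The Hrushovski Property and Upper Curvature Bounds]{The Hrushovski Property for Compact Spaces with an Upper Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the partial isometries in an inverse monoid acting on a compact locally $\CAT(\kappa)$ space extend, with the least possible overlaps, to a finite group of isometries of a larger compact locally $\CAT(\kappa)$ space. This happens if and only if the monoid is finite and no two of its domains form a cusp. Both conditions are automatic for polyhedral complexes, which therefore have the coherent Hrushovski property for every curvature bound. As applications, a nonpositively curved piecewise Euclidean complex has such a coherent extension that is a closed manifold, and the fundamental group of any compact nonpositively curved cube complex lies in a flag-transitive lattice.
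\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hr} proved that every finite graph $Y$ is an induced subgraph of a finite graph whose automorphisms realize all isomorphisms between induced subgraphs of $Y$. A class of objects admitting such extensions is said to have the \textit{Hrushovski property}. Examples include finite metric spaces, by Solecki \cite{So}, and many classes of relational structures, by Herwig--Lascar \cite{HL} and Hodkinson--Otto \cite{HO}. Siniora--Solecki \cite{SS} showed that the extensions $\varphi\mapsto\Phi_\varphi$ can often be chosen \textit{coherently}, meaning that $\Phi_{\varphi\psi}=\Phi_\varphi\Phi_\psi$ whenever $\dom\varphi=\im\psi$.

Abdenbi and Wise \cite{AW} brought this question into geometry. They treat compact nonpositively curved cube complexes, and they obtain a locally convex embedding when the complex is special and the partial maps are ``controlled''. In \cite[Remark 5.6]{AW} they indicate that a version for nonpositively curved metric spaces should hold under finiteness conditions, which they leave unspecified. In this paper we prove a Hrushovski theorem for arbitrary compact locally $\CAT(\kappa)$ spaces, with hypotheses that are necessary as well as sufficient.

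Finiteness turns out not to be enough. Example~\ref{exmp:cusp} gives two partial isometries of a compact $2$-dimensional $\CAT(0)$ space that generate a finite monoid, but do not extend to a finite group in any locally convex embedding into a compact space with an upper curvature bound. The obstruction is a cusp between two convex sets. Two intersecting closed sets $A,B\subset Y$ are \textit{linearly regular} if there is a constant $C$ with
\begin{equation}\label{eq:regular}
d(y,A\cap B)\leq C\max\{d(y,A),\,d(y,B)\}\qquad\text{for all }y\in Y.
\end{equation}
This is the non-degeneracy condition under which Burago--Ferleger--Kononenko \cite{BFK} bound the number of collisions in a semi-dispersing billiard. When all the partial isometries are identity maps, our problem is close to that of gluing finitely many copies of a billiard table into a nonpositively curved space. That problem was studied in \cite{BFKK}, and Januszkiewicz--\'Swi\k{a}tkowski \cite{JS1,JS2} solved it for a large class of tables that includes all polytopes.

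We start from the same space as \cite{AW}. Copies of $Y$ are glued along the partial isometries in the pattern of a tree. The resulting \textit{horizontal quotient} $X$ is locally $\CAT(\kappa)$, and a virtually free group $F$ acts on it and extends the partial isometries. We then look for a finite index normal subgroup $N\subset F$ such that $R=N\backslash X$ is still locally $\CAT(\kappa)$. Since there are no links to inspect, we show instead that small geodesic triangles of $R$ lift to $X$. The geometric step is Proposition~\ref{prop:crossing}: although $X$ is not locally compact in general, linear regularity forces each short geodesic to be covered by a bounded number of copies of $Y$. A small triangle in $R$ thus determines a cycle of cosets in $F$ of bounded length, and such cycles lift by the following theorem.

\begin{thm}\label{thm:introlift}
Let $F$ be a finitely generated virtually free group, let $\mathcal T$ be a finite set of cosets of finitely generated subgroups, and let $n\geq1$. There is a finite index normal subgroup $N$ such that whenever $w_k\in T_k\in\mathcal T$ and $w_1\cdots w_l\in N$ with $l\leq n$, there exist $w_k'\in T_k\cap w_kN$ with $w_1'\cdots w_l'=1$.
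\end{thm}

The congruences $w'_k\in w_kN$ make this stronger than the Ribes--Zalesskii theorem \cite{RZ} used in \cite{AW}, and we need them. See Remark~\ref{rem:deeper}. Strengthenings of this kind are due to Otto \cite{Ot} and Auinger--Bitterlich--Otto \cite{ABO}, and we do not claim Theorem~\ref{thm:introlift} as new. We include a proof of the form we need, using the Dehn filling method with which Groves--Manning \cite{GM2} showed that certain quotients of $\CAT(0)$ cube complexes remain $\CAT(0)$.

Any extension $\Phi$ of $\varphi:A\to B$ satisfies $B\subset Y\cap\Phi Y$. We call $\Phi$ \textit{exact} if $Y\cap\Phi Y=B$ and $Y\cup\Phi Y$ is locally convex. The remaining definitions are in Section~\ref{sec:partial}. Our main results are the following.

\begin{thm}\label{thm:main}
Let $\kappa\in\mathbb R$, let $Y$ be a compact locally $\CAT(\kappa)$ space, and let $S$ be an inverse monoid of partial isometries of $Y$. The following are equivalent:
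\begin{enumerate}
\item $Y$ is a locally convex subspace of a compact locally $\CAT(\kappa)$ space $R$, and some finite group $G$ of isometries of $R$ contains an exact extension of each nonempty element of $S$.
\item $S$ is finite, and any two intersecting domains of $S$ are linearly regular.
\end{enumerate}
In this case we can also arrange that $R=GY$ and that $G$ contains a coherent system of extensions of $S$.
\end{thm}

\begin{thm}\label{thm:poly}
Every compact locally $\CAT(\kappa)$ polyhedral complex $Y$ is a locally convex subcomplex of a compact locally $\CAT(\kappa)$ complex $R$, with the same shapes of cells, to which all partial automorphisms of $Y$ extend coherently.

Suppose that $Y$ is $\CAT(\kappa)$ and that we extend only the partial automorphisms between convex subcomplexes. If $\kappa>0$, then $R$ can be chosen $\CAT(\kappa)$ with $Y$ convex. If $\kappa\leq0$, then $\pi_1R$ can be chosen hyperbolic and virtually special.
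\end{thm}

For connected graphs with edges of length $2\pi/3$, the $\CAT(1)$ statement is Hrushovski's theorem. Edges of length $2\pi/g$ give a version for graphs of girth at least $g$. We do not address whether $\pi_1R$ inherits virtual specialness from $\pi_1Y$ when $Y$ is not simply connected.

\begin{thm}\label{thm:apps}
Let $Y$ be a compact nonpositively curved piecewise Euclidean complex.
\begin{enumerate}
\item $Y$ is a locally convex subspace of a closed locally $\CAT(0)$ PL manifold, and all partial automorphisms of $Y$ extend coherently to isometries of that manifold.
\item If $Y$ is a cube complex of dimension $n$, then $\pi_1Y$ embeds in a group acting properly and flag-transitively on a locally finite $n$-dimensional $\CAT(0)$ cube complex.
\end{enumerate}
\end{thm}

Section~\ref{sec:partial} contains the definitions and the proof that our conditions are necessary. Section~\ref{sec:tree} studies the geometry of $X$, and Section~\ref{sec:lifting} proves Theorem~\ref{thm:introlift}. The space $R$ is built in Section~\ref{sec:construction}, where we prove Theorems~\ref{thm:main}, \ref{thm:poly} and \ref{thm:apps}.

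\section{Partial Isometries}\label{sec:partial}

\subsection{Upper Curvature Bounds}
We follow \cite{BH}. Let $D_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $D_\kappa=\infty$ otherwise. Our compact locally $\CAT(\kappa)$ spaces are geodesic, and in particular connected. A subset of a $\CAT(\kappa)$ space is \textit{convex} if it contains each geodesic of length $<D_\kappa$ between two of its points. By Reshetnyak's theorem \cite[II.11.1]{BH}, gluing two $\CAT(\kappa)$ spaces along isometric complete convex subsets yields a $\CAT(\kappa)$ space in which both embed isometrically.

\begin{lem}\label{lem:contract}
Let $[x,y]$ and $[x,z]$ be geodesics of length $<D_\kappa/2$ in a $\CAT(\kappa)$ space. For $\lambda\in[0,1]$, let $y_\lambda\in[x,y]$ and $z_\lambda\in[x,z]$ satisfy $d(x,y_\lambda)=\lambda d(x,y)$ and $d(x,z_\lambda)=\lambda d(x,z)$. Then $d(y_\lambda,z_\lambda)\leq2\lambda\,d(y,z)$.
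\end{lem}
\begin{proof}
By comparison and rescaling, it suffices to treat the Euclidean plane, where this is clear, and a hemisphere of the unit sphere centered at $x$. In polar coordinates the map $(\theta,\omega)\mapsto(\lambda\theta,\omega)$ multiplies radial lengths by $\lambda$ and angular lengths by $\sin(\lambda\theta)/\sin\theta\leq\pi\lambda/2$.
\end{proof}

\subsection{Inverse Monoids}
Let $Y$ be a compact locally $\CAT(\kappa)$ space. A closed subset $A\subset Y$ is \textit{locally convex} if every sufficiently short geodesic with endpoints in $A$ lies in $A$. It need not be connected. A \textit{partial isometry} is a homeomorphism $\varphi:A\to B$ between closed locally convex subsets that preserves all sufficiently small distances. By compactness $\varphi^{-1}$ is also a partial isometry. So is the composition of two partial isometries, taken on the largest set where it is defined.

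An \textit{inverse monoid} $S$ is a set of partial isometries that contains $\mathrm{id}_Y$ and is closed under composition and inversion. The domains of its elements are the \textit{domains of $S$}. They are closed under intersection, and $\mathrm{id}_A\in S$ for each domain $A$. We say $S$ is \textit{regular} if any two intersecting domains satisfy \eqref{eq:regular}.

We call $Y\subset R$ a \textit{locally convex subspace} of another compact locally $\CAT(\kappa)$ space if the inclusion preserves all sufficiently small distances. Its image is then locally convex, since short geodesics of $R$ are unique.

\subsection{Polyhedral Complexes}
A \textit{polyhedral complex} is a connected complex of convex polytopes of constant curvature $\kappa$, glued by isometries of faces, with its length metric \cite[I.7]{BH}. A \textit{partial automorphism} is an isomorphism between locally convex subcomplexes that is isometric on each cell.

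\begin{lem}\label{lem:polyregular}
The partial automorphisms of a compact locally $\CAT(\kappa)$ polyhedral complex $Y$ form a finite regular inverse monoid.
\end{lem}
\begin{proof}
Only regularity needs proof, and it is invariant under bi-Lipschitz changes of metric. After subdividing, we may therefore regard $Y$ as a subcomplex of a standard simplex, with the restriction of the $\ell^1$ metric. The distance from $y$ to a face $\sigma$ is $2\sum_{v\notin\sigma}y_v$. Let $\sigma\subset A$ and $\tau\subset B$ be faces nearest to $y$. If they meet, then $d(y,\sigma\cap\tau)\leq d(y,\sigma)+d(y,\tau)$. Otherwise $d(y,\sigma)+d(y,\tau)\geq2$, which is the diameter of the simplex.
\end{proof}

Closed totally geodesic submanifolds of a closed Riemannian manifold also satisfy \eqref{eq:regular}, because they are linear subspaces in normal coordinates at a common point.

\subsection{Cusps}

\begin{prop}\label{prop:necessary}
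Let $Y$ be a locally convex subspace of a compact locally $\CAT(\kappa)$ space $R$, and let $A,B\subset Y$ be intersecting closed locally convex sets. Suppose $\mathrm{id}_A$ and $\mathrm{id}_B$ have exact extensions $\alpha$ and $\beta$ that generate a finite group $H$ of isometries of $R$. Then $A$ and $B$ are linearly regular.
\end{prop}
\begin{proof}
Let $y\in Y$ and $\delta=\max\{d(y,A),d(y,B)\}$. Since $Y$ is bounded, we may assume $\delta$ is as small as we wish. Both $\alpha$ and $\beta$ move $y$ by at most $2\delta$, so the orbit $Hy$ lies within $2|H|\delta$ of $y$. For small $\delta$ it has a unique circumcenter $z\in R$ by \cite[II.2.7]{BH}. This point is fixed by $H$, and $d(y,z)\leq2|H|\delta$.

Let $p$ be a point of $Y$ nearest to $z$. Then $\alpha p$ is a point of $\alpha Y$ nearest to $z$, at the same distance. So $p$ and $\alpha p$ are both nearest points of the locally convex set $Y\cup\alpha Y$. For small $\delta$ they coincide, as otherwise their midpoint would be nearer. Hence $p\in Y\cap\alpha Y=A$, and likewise $p\in B$. Finally $d(y,p)\leq4|H|\delta$, and for small $\delta$ this distance is the same in $Y$ as in $R$.
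\end{proof}

\begin{exmp}\label{exmp:cusp}
Let $\Omega=[-2,2]^2$, and let $A_\pm\subset\Omega$ be the closed unit discs centered at $(0,\pm1)$. Attach two copies $\Omega_\pm$ of $\Omega$ to $\Omega$, the first along $A_+$ and the second along $A_-$. The result $Y$ is a compact $\CAT(0)$ space. Let $\varphi_\pm$ be the involution of $\Omega\cup\Omega_\pm$ exchanging the two squares. These maps commute with the folding $Y\to\Omega$. They partially permute the finitely many sheets lying over $\{0\}$, $A_\pm\setminus\{0\}$ and $\Omega\setminus(A_+\cup A_-)$, so they generate a finite inverse monoid.

Suppose $Y$ is a locally convex subspace of $R$ and $\varphi_\pm$ extend to a finite group of isometries of $R$. Relative to the subspace $\Omega$, these are exact extensions of $\mathrm{id}_{A_\pm}$. This contradicts Proposition~\ref{prop:necessary}, since $(t,0)$ is at distance $|t|$ from $A_+\cap A_-$ and at most $t^2/2$ from each disc.
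\end{exmp}

\section{Horizontal Quotient of a Tree of Spaces}\label{sec:tree}

Throughout this section, $Y$ is a compact locally $\CAT(\kappa)$ space with metric $d_Y$, and $S$ is a finite regular inverse monoid with $\sigma$ domains.

\subsection{Groupoid Actions}
Exact and coherent extensions will come from a single construction. Let $\mathcal G$ be a finite groupoid. An arrow $g$ has source $s(g)$ and target $t(g)$, and $gh$ is defined when $s(g)=t(h)$.

\begin{defn}
An \textit{action of $\mathcal G$ through $S$} assigns a nonempty domain $A_i$ to each object $i$, and an element $\varphi_g:A_{s(g)}\to A_{t(g)}$ of $S$ to each arrow $g$, so that $\varphi_{gh}=\varphi_g\varphi_h$ whenever $gh$ is defined.
\end{defn}

Fix such an action. Let $F$ be the group generated by the arrows, with a relation $g\cdot h=gh$ for each composable pair. It is a free product of finitely many finite and infinite cyclic groups, and so it is virtually free. Each $w\in F$ is represented by a unique \textit{reduced word} $g_1\cdots g_n$, in which no $g_k$ is an identity arrow and $s(g_k)\neq t(g_{k+1})$ for all $k$ \cite{Hi}. Put $\varphi_w=\varphi_{g_1}\cdots\varphi_{g_n}\in S$, with $\varphi_1=\mathrm{id}_Y$. Reducing a word can only enlarge the domain of the corresponding composition. Thus $\varphi_v\varphi_w$ is a restriction of $\varphi_{vw}$, and the following is an equivalence relation on $F\times Y$:
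\[
(f,b)\sim(f',a)\quad\Longleftrightarrow\quad\varphi_{f^{-1}f'}(a)=b.
\]
The \textit{horizontal quotient} is $X=(F\times Y)/{\sim}$. We write $fa$ for the class of $(f,a)$. The group $F$ acts on the left. Each map $a\mapsto fa$ is injective, and its image $fY$ is a \textit{copy} of $Y$. Identifying $Y$ with $1Y$, we see that $w$ extends $\varphi_w$ and that $Y\cap wY=\im\varphi_w$.

A \textit{chain} with $l$ links consists of points $x_0,\dots,x_l\in X$ and elements $f_k\in F$ with $x_{k-1},x_k\in f_kY$. Its length is $\sum_k d_Y(f_k^{-1}x_{k-1},f_k^{-1}x_k)$. Let $d(x,y)$ be the infimum of the lengths of chains from $x$ to $y$. It is finite because the $A_i$ are nonempty, and it is $F$-invariant.

\begin{lem}\label{lem:tree}
Let $f=g_1\cdots g_n$ be reduced with $n\geq1$, and let $f^-=g_1\cdots g_{n-1}$.
\begin{enumerate}
\item If $f'\neq f$ has length at most $n$, then $fY\cap f'Y\subset fY\cap f^-Y=fA_{s(g_n)}$.
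\item Every chain from a point of $Y$ to a point of $fY$ has one of its points in $Y\cap g_1Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The common prefix of $f$ and $f'$ is shorter than $f$. After cancelling it, the word $f^{-1}f'$ becomes reduced by composing at most one pair of arrows. Its first arrow therefore has target $t(g_n^{-1})=s(g_n)$, and so $\im\varphi_{f^{-1}f'}\subset A_{s(g_n)}$.

(2) Let $P\subset F$ consist of the elements whose first arrow has target $t(g_1)$. Since $1\notin P$ and $f\in P$, some point of the chain lies in $uY\cap vY$ with $u\notin P$ and $v\in P$. The concatenation $u^{-1}v$ is reduced, so $\dom\varphi_{u^{-1}v}\subset\dom\varphi_v$. Hence $uY\cap vY\subset Y\cap vY\subset A_{t(g_1)}=Y\cap g_1Y$.
\end{proof}

\subsection{Local Structure}

\begin{lem}\label{lem:local}
The function $d$ is a metric, and there is $r\in(0,D_\kappa/2)$ such that:
\begin{enumerate}
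\item closed balls of radius $r$ in $X$ are convex and $\CAT(\kappa)$;
\item if $d(fa,fb)\leq r$, then $d(fa,fb)=d_Y(a,b)$ and the geodesic $[fa,fb]$ lies in $fY$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $p\in Y$. Its orbit $Sp$ is finite. Choose $\rho<D_\kappa/2$ so small that the elements of $S$ preserve distances up to $2\rho$, and so that the following holds for each $p'\in Sp$: the closed ball $B_Y(p',\rho)$ is convex and $\CAT(\kappa)$, it meets only those domains that contain $p'$, and it meets them in convex sets.

For each $f$ with $p\in fY$, let $B_f=fB_Y(f^{-1}p,\rho)$, and let $U=\bigcup B_f$. Suppose $y\in B_f\cap f'Y$. Then the domain of $\varphi_{f'^{-1}f}$ meets $B_Y(f^{-1}p,\rho)$, and so it contains $f^{-1}p$. Hence $p\in f'Y$ and $y\in B_{f'}$, and the distance from $y$ to $p$ is the same in both copies. Denote it by $|y|$. By induction on the number of links, a chain of length at most $\rho-|y|$ starting at $y$ has each link in some $B_f$, and $|\cdot|$ changes along it by at most its length. It follows that the closed $\rho/4$-ball of $X$ about $p$ is $\{y\in U:|y|\leq\rho/4\}$. On this ball, $d$ agrees with the distance $d_U$ defined by chains whose links lie in the sets $B_f$.

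List the sets $B_f$ in order of increasing word length of $f$. If $p\in fY$ and $f\neq1$, then $p\in f^-Y$ by Lemma~\ref{lem:tree}(1). By the same lemma, $B_f$ meets the union of its predecessors in $B_f\cap B_{f^-}$, which is compact and convex in both balls. By Reshetnyak's theorem and induction, each finite initial union is $\CAT(\kappa)$ and embeds isometrically in the next. So $(U,d_U)$ is a $\CAT(\kappa)$ space in which each $B_f$ is isometrically embedded and convex. In particular $d$ is a metric.

Now cover $Y$ by finitely many of the balls $B_Y(p,\rho/16)$, and let $r$ be the least of their radii. The $2r$-ball of $X$ about any point of $Y$ lies in one of the $\rho/4$-balls above. Both assertions follow by $F$-invariance.
\end{proof}

A \textit{stratum} is a nonempty intersection of finitely many copies of $Y$. A stratum in $fY$ has the form $fA$ for a domain $A$, so each copy contains at most $\sigma$ strata. Strata are compact. By Lemma~\ref{lem:local}(2), they contain the geodesics of length at most $r$ between their points.

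\begin{lem}\label{lem:regular}
There are $C\geq1$ and $r_1>0$ with the following property. Let $W_1,\dots,W_n$ be strata such that $W_k$ and $W_{k+1}$ lie in a common copy for each $k$. If $y\in X$ and $\delta=\max_kd(y,W_k)\leq r_1$, then $\bigcap_kW_k$ is nonempty and $d(y,\bigcap_kW_k)\leq C\delta$.
\end{lem}
\begin{proof}
Let $C_0$ be a constant in \eqref{eq:regular} for all pairs of intersecting domains. Let $\varepsilon\in(0,r]$ be less than the distance between any two disjoint domains. Suppose two strata $V,W$ in a common copy have points $v,w$ within $\eta\leq\varepsilon/2$ of $y$. By Lemma~\ref{lem:local}(2), $v$ and $w$ are within $2\eta$ of each other in that copy. So $V\cap W\neq\emptyset$ and $d(y,V\cap W)\leq(1+2C_0)\eta$.

Apply this to $V=W_1\cap\dots\cap W_k$ and $W=W_{k+1}$, but only for those $k$ where $V\not\subset W$. There are at most $\sigma$ such $k$. So we can take $C=(1+2C_0)^\sigma$ and $r_1=\varepsilon/2C$.
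\end{proof}

\subsection{Short Geodesics}
The next proposition is an analogue of the collision bound of \cite{BFK}. A short geodesic can meet infinitely many copies, but a bounded number of them suffice to cover it.

\begin{prop}\label{prop:crossing}
There are $r_2\in(0,r]$ and $m\geq1$ such that every geodesic of length at most $r_2$ in $X$ is a concatenation of at most $m$ segments, each lying in a copy of $Y$.
\end{prop}
\begin{proof}
Let $r_2=\min\{r_1,r/(C+1)\}$, and let $\gamma:[0,\ell]\to X$ be a unit speed geodesic with $\ell\leq r_2$. After translating, $\gamma(0)\in Y$ and $\gamma(\ell)\in g_1\cdots g_nY$ for a reduced word $g_1\cdots g_n$. Put $Y_k=g_1\cdots g_kY$ and $W_k=Y_{k-1}\cap Y_k$. By Lemma~\ref{lem:tree}(2) and compactness, some $z\in W_1$ satisfies $d(\gamma(0),z)+d(z,\gamma(\ell))=\ell$. This point lies on $\gamma$, by uniqueness of geodesics. Repeating the argument from $z$, we get times
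\[
0=t_0\leq t_1\leq\dots\leq t_n\leq t_{n+1}=\ell
\]
with $\gamma(t_k)\in W_k$ for $1\leq k\leq n$, and with $\gamma[t_k,t_{k+1}]\subset Y_k$.

For a nonempty interval of indices $I=\{j,\dots,k\}\subset\{1,\dots,n\}$, let $W_I=\bigcap_{i\in I}W_i$ and $\gamma_I=\gamma|_{[t_j,t_k]}$. By Lemma~\ref{lem:regular}, $W_I$ is a stratum, and it is within $Cr_2$ of each point of $\gamma$. The \textit{depth} of a stratum $V$ is the largest $c$ for which there are strata $V\subsetneq V_1\subsetneq\dots\subsetneq V_c$. It is less than $\sigma$. We show by induction on $c$ that if $W_I$ has depth at most $c$, then $\gamma_I$ is a concatenation of at most $m_c$ segments lying in copies, where $m_c$ depends only on $c$ and $C$. The case $c=-1$ is vacuous, with $m_{-1}=0$. The proposition then holds with $m=m_{\sigma-1}+2$.

Let $B=W_I$ and $h(t)=d(\gamma(t),B)$. Let $\mu=h(\tau)$ be the minimum of $h$ on $[t_j,t_k]$. If $\mu=0$, then $\gamma[t_j,\tau]\subset W_j$ and $\gamma[\tau,t_k]\subset W_k$, so two segments suffice. Assume $\mu>0$.

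Cut $I$ from left to right into consecutive \textit{blocks} $I_1,\dots,I_p$ and a remainder. Each block is as short as possible subject to $W_{I_i}=B$, and the remainder is empty or has intersection larger than $B$. The inductive hypothesis applies to the remainder and to each block with its last index removed, when these are nonempty. Hence $(p+1)(m_{c-1}+2)$ segments suffice, and it remains to bound $p$.

The blocks occupy time intervals with disjoint interiors, and at most one of these has $\tau$ in its interior. By symmetry it is enough to bound the number $q$ of blocks lying after $\tau$. Shift time so that $\tau=0$, and let their time intervals be $[s_1,u_1],\dots,[s_q,u_q]$, in order. We have $0\leq s_i<u_i$, since $s_i=u_i$ would give $\gamma(s_i)\in B$.

We use the following estimate. Let $W\supset B$ be a stratum containing $\gamma(t)$, let $t'\neq t$, and let $s$ lie between $t$ and $t'$. Then
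\begin{equation}\label{eq:estimate}
d(\gamma(s),W)\leq2\,\frac{|t-s|}{|t-t'|}\,h(t').
\end{equation}
Indeed, let $z\in B$ be nearest to $\gamma(t')$. Then $d(\gamma(t),z)\leq(C+1)r_2\leq r$, so $[\gamma(t),z]\subset W$. Now apply Lemma~\ref{lem:contract} to $[\gamma(t),\gamma(t')]$ and $[\gamma(t),z]$.

Each stratum $W$ of the $i$th block is met at a time $t\in[s_i,u_i]$. Taking $t'=0$ in \eqref{eq:estimate} gives $d(\gamma(s_i),W)\leq2(1-s_i/u_i)\mu$, and this is trivially true if $t=s_i$. With $L=2C$, Lemma~\ref{lem:regular} yields $\mu\leq h(s_i)\leq L(1-s_i/u_i)\mu$. Therefore
\begin{equation}\label{eq:growth}
s_i\leq(1-1/L)\,u_i\qquad\text{and}\qquad h(s_i)\leq L\mu.
\end{equation}
Suppose $q\geq2$, and look at the first block from the other direction. Taking $t'=s_q$ in \eqref{eq:estimate} gives $d(\gamma(u_1),W)\leq2(u_1/s_q)L\mu$ for each stratum $W$ of that block. By Lemma~\ref{lem:regular} again, $\mu\leq h(u_1)\leq L^2(u_1/s_q)\mu$. On the other hand, \eqref{eq:growth} and $u_i\leq s_{i+1}$ give $u_1\leq(1-1/L)^{q-2}s_q$. So $L^{-2}\leq(1-1/L)^{q-2}$, and hence $q\leq2+2L\ln L$. Thus $p\leq5+4L\ln L$.
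\end{proof}

\section{Lifting Cycles of Cosets}\label{sec:lifting}

\begin{defn}
Let $\mathcal T$ be a set of left cosets of subgroups of a group $\Gamma$. A normal subgroup $K$ \textit{lifts $(\mathcal T,n)$} if whenever $w_k\in T_k\in\mathcal T$ and $w_1\cdots w_l\in K$ with $l\leq n$, there are $w'_k\in T_k\cap w_kK$ with $w_1'\cdots w_l'=1$.
\end{defn}

This property is transitive. If $K\subset N$ are normal, $K$ lifts $(\mathcal T,n)$, and $N/K$ lifts the image of $(\mathcal T,n)$ in $\Gamma/K$, then $N$ lifts $(\mathcal T,n)$.

We recall what we need about Dehn filling from \cite[Appendix]{Ag} and \cite{GM1,GM2}. Let $\mathcal Q$ be a finite family of quasiconvex subgroups of a hyperbolic group $\Gamma$. Its \textit{height} is the largest $h$ for which there are distinct cosets $g_1Q_1,\dots,g_hQ_h$, with $Q_i\in\mathcal Q$, such that $\bigcap g_iQ_ig_i^{-1}$ is infinite. The height is finite, and it is zero exactly when all members of $\mathcal Q$ are finite.

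If the height is positive, then $\mathcal Q$ induces an almost malnormal family $P_1,\dots,P_s$ of quasiconvex subgroups. Up to conjugacy, these are the commensurators of the minimal infinite intersections of conjugates of members of $\mathcal Q$. A \textit{filling} is a choice of finite index normal subgroups $N_i\subset P_i$, and its \textit{kernel} $K$ is their normal closure in $\Gamma$. It is a \textit{$\mathcal Q$-filling} if $gN_ig^{-1}\subset Q$ whenever $Q\in\mathcal Q$ and $gP_ig^{-1}\cap Q$ is infinite. This holds as soon as each $N_i$ lies in a certain finite index subgroup of $P_i$. A statement holds for \textit{sufficiently long} fillings if it holds whenever the $N_i$ avoid a certain finite set of nontrivial elements.

The \textit{cusped graph} $Z$ is obtained from a Cayley graph of $\Gamma$ by attaching a combinatorial horoball to each coset $gP_i$. It is $\delta$-hyperbolic for some $\delta$. The \textit{depth} of a point of $Z$ is its distance from the Cayley graph. We use four facts.

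\begin{enumerate}
\item[(F1)] For sufficiently long $\mathcal Q$-fillings, $\Gamma/K$ is hyperbolic, and the image of $\mathcal Q$ is a family of quasiconvex subgroups of smaller height. See \cite[Appendix]{Ag}, and \cite{GM2} for families.
\item[(F2)] If $\Gamma$ is virtually special, there are finite index subgroups $\dot P_i\subset P_i$ such that $\Gamma/K$ is virtually special whenever $N_i\subset\dot P_i$. This is Wise's malnormal special quotient theorem \cite{Wi,AGM}.
\item[(F3)] Fix $D>0$. For sufficiently long fillings, every geodesic of $Z$ from $1$ to a nontrivial $w\in K$ reaches depth $D$ in the horoball of some coset $gP_i$ for which there is $k\in gN_ig^{-1}$ with $d_Z(1,kw)<d_Z(1,w)$. This is the Greendlinger lemma of \cite{GM2}. See also \cite{DGO}.
\item[(F4)] There is $D_0$ such that if a geodesic of $Z$ with endpoints in $Q\in\mathcal Q$ reaches depth $D_0$ in the horoball of $gP_i$, then $gP_ig^{-1}\cap Q$ is infinite \cite[Appendix]{MM}.
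\end{enumerate}

Finitely generated virtually free groups are hyperbolic and virtually special, and their finitely generated subgroups are quasiconvex. So the following contains Theorem~\ref{thm:introlift}.

\begin{thm}\label{thm:lift}
Let $\Gamma$ be hyperbolic and virtually special, let $\mathcal Q$ be a finite family of quasiconvex subgroups, and let $\mathcal T$ be a finite set of left cosets of members of $\mathcal Q$. For each $n$, some finite index normal subgroup $N$ lifts $(\mathcal T,n)$. Moreover, $N$ can be chosen so that the quotient of $\Gamma$ by the normal closure of $\bigcup_{Q\in\mathcal Q}(N\cap Q)$ is hyperbolic and virtually special.
\end{thm}
\begin{proof}
Note that $\Gamma$ is residually finite. We induct on the height of $\mathcal Q$. In height zero the members of $\mathcal Q$ are finite, and there are finitely many products $w_1\cdots w_l$. Choose $N$ to contain no nontrivial such product and no nontrivial element of any $Q\in\mathcal Q$.

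Suppose the height is positive. Write each $T\in\mathcal T$ as $tQ$, and let $D_1\geq D_0$ exceed all the distances $d_Z(1,t)$. Choose a $\mathcal Q$-filling satisfying (F1), (F2), and (F3) with $D=D_1+2n\delta+1$. We claim its kernel $K$ lifts $(\mathcal T,n)$.

Let $w_j\in T_j=t_jQ_j$ and $w=w_1\cdots w_l\in K$. Choose the $w_j$ within the sets $T_j\cap w_jK$ so as to minimize $d_Z(1,w)$, and suppose that $w\neq1$. Put $u_j=w_1\cdots w_{j-1}$, and consider a geodesic polygon with vertices
\[
1=u_1,\ u_1t_1,\ u_2,\ u_2t_2,\ \dots,\ u_lt_l,\ w.
\]
Let $gP_i$ and $k$ be provided by (F3) for the side $[1,w]$. Each point of that side is within $2n\delta$ of another side. So another side reaches depth greater than $D_1$ in the horoball of $gP_i$. The sides $[u_j,u_jt_j]$ are too short for this. Hence it is a side $[u_jt_j,u_jw_j]$, whose endpoints lie in $u_jt_jQ_j$. By (F4), $gP_ig^{-1}$ has infinite intersection with $(u_jt_j)Q_j(u_jt_j)^{-1}$. As we have a $\mathcal Q$-filling, $k$ belongs to the latter subgroup. Thus $u_j^{-1}ku_j\,w_j\in T_j\cap w_jK$. Substituting this element for $w_j$ changes the product to $kw$, contrary to minimality. This proves the claim.

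Apply the inductive hypothesis to $\Gamma/K$, and let $N$ be the preimage of the resulting subgroup. It lifts $(\mathcal T,n)$ by transitivity. Each $N_i$ lies in a conjugate of a member of $\mathcal Q$, so $K$ lies in the normal closure of $\bigcup(N\cap Q)$. The quotient in the last assertion is therefore the same as the corresponding quotient of $\Gamma/K$.
\end{proof}

\section{The Construction}\label{sec:construction}

Let $Y,S,\mathcal G,F,X$ be as in Section~\ref{sec:tree}, and let $r_2,m$ be given by Proposition~\ref{prop:crossing}. For $a,b\in Y$ put
\[
T(b,a)=\{w\in F: wa=b\}=\{w\in F:\varphi_w(a)=b\}.
\]
This set is determined by the subset $\{\psi\in S:\psi(a)=b\}$ of the finite set $S$. So there are only finitely many sets $T(b,a)$. Each nonempty one is a left coset of $\Stab(a)=T(a,a)$. This stabilizer is finitely generated: it is the image of the fundamental group of the finite graph with vertex set $Sa$ and an edge labelled $g$ from $c$ to $\varphi_g(c)$ whenever the latter is defined.

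Let $E\subset F$ consist of $1$ and the arrows of $\mathcal G$. Let $\mathcal T$ consist of the nonempty sets $T(b,a)$ and the singletons $\{e\}$ with $e\in E$. Fix $n\geq4m$, and let $N$ be given by Theorem~\ref{thm:lift} for $(\mathcal T,n)$. Define
\[
G=F/N,\qquad R=N\backslash X,\qquad d_R(qx,qy)=\inf_{\nu\in N}d(x,\nu y),
\]
where $q:X\to R$ is the quotient map. A \textit{chain in $R$} is a sequence of triples $(f_kN,a_k,b_k)\in G\times Y\times Y$ with $q(f_kb_k)=q(f_{k+1}a_{k+1})$. Its length is $\sum d_Y(a_k,b_k)$, which is at least the $d_R$-distance between its endpoints. Chains in $X$ project to chains in $R$ of the same length.

\begin{lem}\label{lem:minimizing}
If $d_R(x,y)<r_2$, then $x$ and $y$ are joined by a chain with $m$ links and length $d_R(x,y)$. The space $R$ is a compact geodesic metric space.
\end{lem}
\begin{proof}
The equivalence relation on $G\times Y$ defining $R$ is closed, because it is a finite union of graphs of elements of $S$. So the chains from $x$ to $y$ with $m$ links form a compact set. By Proposition~\ref{prop:crossing} and Lemma~\ref{lem:local}(2), their lengths come arbitrarily close to $d_R(x,y)$, and hence this value is attained. In particular $d_R(x,y)=0$ implies $x=y$. Finally, $R$ is a length space and a continuous image of $G\times Y$, so it is compact and geodesic.
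\end{proof}

\begin{lem}\label{lem:chains}
\begin{enumerate}
\item Every closed chain in $R$ with at most $n$ links is the projection of a closed chain in $X$.
\item Let $x,y\in EY$. Every chain from $qx$ to $qy$ with at most $n-3$ links is the projection of a chain from $x$ to $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let the chain be $(f_kN,a_k,b_k)$, with indices modulo $l$. Since $q(f_kb_k)=q(f_{k+1}a_{k+1})$, there is $w_k\in T(b_k,a_{k+1})$ with $f_kw_k\in f_{k+1}N$. Then $w_1\cdots w_l\in N$. So there are $w_k'\in T(b_k,a_{k+1})\cap w_kN$ with product $1$. Put $f_k'=f_1w_1'\cdots w_{k-1}'$. Then $f_k'\in f_kN$ and $f'_kb_k=f'_{k+1}a_{k+1}$ for all $k$, and $f'_{l+1}=f_1'$.

(2) Let $x=ea$ and $y=e'b$. Choose $w_1,\dots,w_{l-1}$ as before. Choose also $w_0\in T(a,a_1)$ with $ew_0\in f_1N$, and $w_l\in T(b_l,b)$ with $f_lw_l\in e'N$. Apply the same argument to the product $e\,w_0\cdots w_l\,e'^{-1}\in N$. Its outer factors lie in singletons of $\mathcal T$, so they are not changed.
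\end{proof}

\begin{thm}\label{thm:groupoid}
The space $R$ is locally $\CAT(\kappa)$, the map $q$ embeds $Y$ as a locally convex subspace, and $R=GY$. The image in $G$ of each arrow $g$ extends $\varphi_g$, and the extension is exact unless $g$ is an identity arrow.

Suppose moreover that $\kappa>0$, that $Y$ is $\CAT(\kappa)$, and that each $A_i$ is convex. Then for large $n$, the space $R$ is $\CAT(\kappa)$ and $Y$ is convex in $R$.
\end{thm}
\begin{proof}
Consider a geodesic triangle in $R$ with vertices $x,y,z$ and sides shorter than $r_2$, and let $w\in[y,z]$. Join $x$ to $y$, $y$ to $w$, $w$ to $z$, and $z$ to $x$ by chains as in Lemma~\ref{lem:minimizing}. By Lemma~\ref{lem:chains}(1), the resulting closed chain lifts to a closed chain through points $\hat x,\hat y,\hat w,\hat z\in X$. Since $q$ does not increase distances, these four consecutive distances are the same in $X$ as in $R$. Furthermore
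\[
d_R(y,z)\leq d(\hat y,\hat z)\leq d(\hat y,\hat w)+d(\hat w,\hat z)=d_R(y,z).
\]
So the triangle $\hat x\hat y\hat z$ has the same side lengths as $xyz$, and $\hat w$ is the point of $[\hat y,\hat z]$ corresponding to $w$. It lies in a $\CAT(\kappa)$ ball by Lemma~\ref{lem:local}. As $d_R(x,w)\leq d(\hat x,\hat w)$, the distance $d_R(x,w)$ is at most its comparison distance. Hence balls of radius less than $r_2/2$ in $R$ are convex, and they are $\CAT(\kappa)$ by \cite[II.1.7]{BH}.

By Lemmas~\ref{lem:minimizing} and \ref{lem:chains}(2), if $x,y\in EY$ and $d_R(qx,qy)<r_2$, then $d(x,y)=d_R(qx,qy)$. So $q$ is injective on $EY$ and preserves small distances there. With Lemma~\ref{lem:local}(2), this shows that $Y$ is a locally convex subspace.

Let $g$ be an arrow that is not an identity. In $X$ we have $Y\cap gY=A_{t(g)}$. A short geodesic from $Y$ to $gY$ passes through this set by Lemma~\ref{lem:tree}(2), and so it lies in $Y\cup gY$ by Lemma~\ref{lem:local}(2). Both statements persist in $R$, by the previous paragraph and the uniqueness of short geodesics. Thus $g$ is an exact extension of $\varphi_g$.

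For the last assertion, note that $\varphi_g$ sends geodesics of length $<D_\kappa$ to local geodesics, which are geodesics. So $\varphi_g$ is an isometry for the truncated metric $\min\{d_Y,D_\kappa\}$. Glue the copies of $Y$ one at a time in order of word length. By Lemma~\ref{lem:tree}(1) and Reshetnyak's theorem, $X$ is $\CAT(\kappa)$ and $Y$ is convex in it.

Take $n\geq m\lceil4D_\kappa/r_2\rceil+3$. If $R$ were not $\CAT(\kappa)$, it would contain an isometrically embedded circle of length $<2D_\kappa$ by \cite[II.4.16]{BH}. Divide the circle into arcs of length at most $r_2/2$. By Lemmas~\ref{lem:minimizing} and \ref{lem:chains}(1), it lifts to a closed curve of the same length in $X$. The lift is isometrically embedded because $q$ does not increase distances, and this is impossible in a $\CAT(\kappa)$ space. In the same way, Lemma~\ref{lem:chains}(2) shows that points of $Y$ at distance $<D_\kappa$ in $R$ are at the same distance in $X$. So the geodesic joining them in $R$ lies in $Y$.
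\end{proof}

\begin{rem}\label{rem:deeper}
The conclusion does not pass to smaller subgroups, so it cannot be secured just by making $N$ avoid a profinitely closed set. Let $Y$ be a Euclidean square, and let $F=\langle a,b\rangle$ be free, with $\varphi_a$ and $\varphi_b$ the identity maps of two adjacent sides. Let $N$ be any finite index normal subgroup, and let $k$ be the exponent of $F/N$. Let $N'\subset N$ consist of the elements whose total exponent sum is divisible by $k+1$. Then $a^kN'=b^kN'\neq N'$. So in $N'\backslash X$ the square $a^kY=b^kY$ is distinct from $Y$ and shares two adjacent sides with it, which violates the link condition. In particular, the final assertion of \cite[Lemma 4.15]{AW} does not hold as stated. Our proof does not use that lemma, and Theorem~\ref{thm:poly} recovers \cite[Theorem 1.2]{AW}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). If $\Phi$ is an exact extension of $\varphi$, then $\varphi$ is the restriction of $\Phi$ to $Y\cap\Phi^{-1}Y$. So $|S|\leq|G|+1$. Regularity follows from Proposition~\ref{prop:necessary}.

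Assume (2). Let $\mathcal G_0$ be the groupoid whose objects are the nonempty domains and whose arrows are the nonempty elements of $S$. For each nonempty $\varphi\in S$, add a component with two objects and exactly one arrow from the first to the second, acting as $\varphi$. Apply Theorem~\ref{thm:groupoid} to the resulting groupoid. The new arrows give exact extensions. The arrows of $\mathcal G_0$ give coherent extensions, by the defining relations of $F$. The empty map is extended by the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:polyregular}, we may apply Theorem~\ref{thm:groupoid} to the groupoid of nonempty partial automorphisms. The copies of $Y$ embed in $R$, and they are glued along subcomplexes by maps that are isometric on cells. So $R$ is a polyhedral complex with the same shapes, and $G$ acts by automorphisms.

Now let $Y$ be $\CAT(\kappa)$, and use only the nonempty convex subcomplexes as objects. The case $\kappa>0$ is contained in Theorem~\ref{thm:groupoid}. If $\kappa\leq0$, then $Y$ and all the $A_i$ are contractible, so the cell complex $X$ is simply connected by Lemma~\ref{lem:tree}(1). By Armstrong's theorem \cite{Ar}, $\pi_1R=N/K$, where $K$ is generated by the elements of $N$ that fix a point of $X$. Thus $K$ is the normal closure in $F$ of the subgroups $N\cap\Stab(a)$. By the last assertion of Theorem~\ref{thm:lift}, we can arrange that $F/K$ is hyperbolic and virtually special. The same then holds for its finite index subgroup $N/K$.
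\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
(1) Let $R$ and $G$ be as in the proof of Theorem~\ref{thm:poly}. By a theorem of Hu \cite{Hu} (see also \cite{DJW}), every compact nonpositively curved piecewise Euclidean complex is, after subdivision, a locally convex subcomplex of a closed PL manifold with a nonpositively curved piecewise Euclidean metric. Let $M\supset R$ be such a manifold. Give $M^G$ the product metric scaled by $|G|^{-1/2}$, and let $G$ permute the factors by $(hx)_g=x_{h^{-1}g}$. The map $R\to M^G$ given by $x\mapsto(g^{-1}x)_{g\in G}$ is injective and equivariant, and it preserves small distances. So $M^G$ is the required manifold.

(2) Subdivide $Y$ into smaller cubes until every closed cube is embedded and locally convex. Attach a new $n$-cube along each maximal cube of dimension less than $n$. By Reshetnyak's theorem applied locally, the resulting complex $Y'$ is nonpositively curved and contains $Y$ as a locally convex subcomplex. Every isometry between $n$-cubes of $Y'$ is a partial automorphism. Let $R=GY'$ be the extension of $Y'$ constructed in the proof of Theorem~\ref{thm:poly}. Each $n$-cube of $R$ is a translate of one in $Y'$, so $G$ is transitive on the flags of $R$. The lifts of elements of $G$ to the universal cover $\widetilde R$ form a group that acts properly and flag-transitively. It contains $\pi_1R$, and $\pi_1Y\to\pi_1R$ is injective by \cite[II.4.14]{BH}.
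\end{proof}

\begin{thebibliography}{BFKK}

\bibitem[AW]{AW} B.~Abdenbi and D.~T.~Wise, \emph{The Hrushovski property for compact special cube complexes}, arXiv:2309.15974.

\bibitem[Ag]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem[AGM]{AGM} I.~Agol, D.~Groves and J.~F.~Manning, \emph{An alternate proof of Wise's malnormal special quotient theorem}, Forum Math. Pi 4 (2016).

\bibitem[Ar]{Ar} M.~A.~Armstrong, \emph{On the fundamental group of an orbit space}, Proc. Cambridge Philos. Soc. 61 (1965).

\bibitem[ABO]{ABO} K.~Auinger, J.~Bitterlich and M.~Otto, \emph{Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii, revisited and strengthened}, arXiv:2507.11685.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

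\bibitem[BFKK]{BFKK} D.~Burago, S.~Ferleger, B.~Kleiner and A.~Kononenko, \emph{Gluing copies of a 3-dimensional polyhedron to obtain a closed nonpositively curved pseudomanifold}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[BFK]{BFK} D.~Burago, S.~Ferleger and A.~Kononenko, \emph{Uniform estimates on the number of collisions in semi-dispersing billiards}, Ann. of Math. 147 (1998).

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DJW]{DJW} M.~W.~Davis, T.~Januszkiewicz and S.~Weinberger, \emph{Relative hyperbolization and aspherical bordisms}, J. Differential Geom. 58 (2001).

\bibitem[GM1]{GM1} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[GM2]{GM2} D.~Groves and J.~F.~Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

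\bibitem[HL]{HL} B.~Herwig and D.~Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Hi]{Hi} P.~J.~Higgins, \emph{Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.

\bibitem[HO]{HO} I.~Hodkinson and M.~Otto, \emph{Finite conformal hypergraph covers and Gaifman cliques in finite structures}, Bull. Symbolic Logic 9 (2003).

\bibitem[Hr]{Hr} E.~Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992).

\bibitem[Hu]{Hu} B.~Hu, \emph{Retractions of closed manifolds with nonpositive curvature}, in Geometric group theory (Columbus, 1992), de Gruyter, 1995.

\bibitem[JS1]{JS1} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).

\bibitem[JS2]{JS2} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Non-positively curved developments of billiards}, J. Topol. 3 (2010).

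\bibitem[MM]{MM} J.~F.~Manning and E.~Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. 244 (2010).

\bibitem[Ot]{Ot} M.~Otto, \emph{Amalgamation and symmetry: from local to global consistency in the finite}, arXiv:1709.00031.

\bibitem[RZ]{RZ} L.~Ribes and P.~A.~Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993).

\bibitem[SS]{SS} D.~Siniora and S.~Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, J. Symb. Log. 85 (2020).

\bibitem[So]{So} S.~Solecki, \emph{Extending partial isometries}, Israel J. Math. 150 (2005).

\bibitem[Wi]{Wi} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
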